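\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gt}{\widetilde{\Gamma}}
\newcommand{\Nt}{\widetilde{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

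\begin{document}

\title[Short proofs for mean field systems on dynamic graphs]
{Short proofs of the limit theorems for mean field systems on graphs with dynamic multi-color edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05, 60K35, 60J76, 05C80}
\keywords{Dynamic random graphs; Propagation of chaos; Central limit theorems; Averaging; Martingale representation; Relative entropy}

\begin{abstract}
We consider the particle system of Bayraktar and Wu, in which jump processes interact through colored edges that react to the states of their endpoints.
We give short proofs of its law of large numbers, propagation of chaos, averaging principle and path-space central limit theorems, under the original hypotheses and for the original test functions.
The fluctuations are shown to equal a normalized sum of conditionally i.i.d.\ variables, up to an error that vanishes in probability.
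The Gaussian mixture limit then follows from the classical central limit theorem, without multiple Wiener integrals and without finding the limit of a likelihood ratio.
For edges of speed $\beta$, the averaging error is also improved from $\beta^{-1/2}$ to $\beta^{-1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a system of $n$ nodes with states $X_i^n(t)\in\Z$, joined by directed edges with colors $\xi_{ij}^n(t)\in\Z$.
A node responds to the empirical distribution of the states and colors that it sees, and an edge responds to its two endpoints:
\begin{equation}\label{eq:system}
\begin{aligned}
X_i^n(t)&=X_i(0)+\int_{[0,t]\times\Z\times\R_+} y\,\one_{[0,\Gamma(y,X_i^n(s-),\nu_i^n(s-))]}(z)\,N_i(ds\,dy\,dz),\\
\xi_{ij}^n(t)&=\xi_{ij}(0)+\int_{[0,t]\times\Z\times\R_+} y\,\one_{[0,\beta(n)\Gt(y,\xi_{ij}^n(s-),X_i^n(s-),X_j^n(s-))]}(z)\,N_{ij}(ds\,dy\,dz),\\
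\nu_i^n(t)&=\frac1n\sum_{j=1}^n\delta_{(X_j^n(t),\xi_{ij}^n(t))},\qquad
\Gamma(y,u,\nu)=\int_{\Z^2}\gamma(y,u,v,w)\,\nu(dv\,dw).
\end{aligned}
\end{equation}
The $N_i$ and $N_{ij}$ are Poisson random measures (PRM) with intensity $ds\,\rho(dy)\,dz$, where $\rho$ is a finite measure on $\Z$.
The number $\beta(n)\ge0$ is the speed of the edges.

The model is due to Bayraktar and Wu \cite{BW}, who proved two main results about it.
For a finite limiting speed they obtained a law of large numbers (LLN), propagation of chaos (POC), and central limit theorems (CLT) on path space \cite[Theorems 2.2, 4.1, 4.2]{BW}.
For $\beta(n)\to\infty$ they obtained an averaging principle \cite[Theorem 3.1]{BW}.
The CLT is the hardest of these.
Its proof follows the method of Sznitman \cite{Sz84} and Shiga and Tanaka \cite{ST}, which was brought to random graphs in \cite{BBW}.
The log-likelihood ratio between \eqref{eq:system} and its limit is expanded to third order.
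Its limit law is found from the Dynkin--Mandelbaum theorem \cite{DM} and a separate conditional CLT for the edges.
Uniform integrability and trace identities for exponentials of double Wiener integrals then give the variance.
We know of no other proof for this model.

Another approach to mean field fluctuations treats the time marginals through tightness in a Sobolev space and uniqueness for a limiting stochastic equation; see \cite{CLP,SY} for diffusions on graphs.
In that setting Wang, Zhao and Zhu \cite{WZZ} control the error terms by a relative entropy bound that is uniform in $n$.
Those results concern smooth functions of the current state, whereas \cite{BW} allows any square integrable function of the path.

Our aim is to reprove both main results of \cite{BW} by shorter arguments.
The principal simplification is in the CLT, whose variance involves the resolvent $(I-A)^{-1}$ of an integral operator.
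We write a centered function $g$ of a limiting node $X_i$ as a stochastic integral, and evaluate the same formula along $X_i^n$.
The change of compensator produces $Ag$, and we get
\begin{equation}\label{eq:idea}
\frac1{\sqrt n}\sum_{i=1}^n(g-Ag)(X_i^n)=\frac1{\sqrt n}\sum_{i=1}^n g(X_i)+o_\PP(1).
\end{equation}
The error has two terms, and each is handled by a second moment.
One of these moments is computed in the limiting system and carried over by an entropy bound.
Girsanov's theorem is used only for that bound.
The edges require one more variance computation, and the only limit theorem in distribution that we need is the CLT for i.i.d.\ variables.

The LLN and the averaging principle rest on one remark.
Two edges with the same noise and speed agree for as long as their endpoints agree, however large the speed is.
This gives a coupling estimate that is uniform in the speed, and reduces averaging to an estimate for a single edge between two deterministic paths.
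No time discretization is needed.

Several ingredients are borrowed.
The synchronous coupling is classical \cite{Sz91} and is used in \cite{BW}.
A Picard construction of the limit is suggested in \cite[Remark 5.1]{BW}, where it is credited to a referee, and total variation arguments for path-dependent equations appear in \cite{La}.
Fournier and Zhou \cite{FZ} integrate out the edges through a solution map, as we do, for diffusions with noisy weights.
The proof of our entropy bound is the Gronwall argument of Jabin and Wang \cite{JW}, run on path space; see \cite{Ja} for related path-space estimates.
The idea of using such a bound for fluctuations is taken from \cite{WZZ}.
Linearizing the empirical measure in the independent inputs goes back to Tanaka \cite{Ta}, for smooth coefficients and test functions.
Our contribution is to obtain \eqref{eq:idea} from martingale representation, which requires no smoothness, and to extend it to the edges.

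\subsection{Organization}
Sections \ref{sec:finite}, \ref{sec:fast} and \ref{sec:CLT} state the results for finite speed, for diverging speed, and for the fluctuations.
Section \ref{sec:pf-LLN} proves the first two groups.
Section \ref{sec:pf-CLT} proves the CLT and does not use the averaging results.
No result of \cite{BW} is used in the proofs.
We do not revisit its two side results, on weak existence for unbounded rates and on exogenous non-Markovian edges \cite[Theorems 2.1(a), 2.3]{BW}.

\subsection{Notation}
Fix $T<\infty$.
Put $[n]=\{1,\dots,n\}$, $\Y_t=[0,t]\times\Z$ and $\X_t=\Y_t\times\R_+$.
Let $\D$ be the Skorokhod space of c\`adl\`ag paths $[0,T]\to\Z$; each has finitely many jumps.
For $x\in\D$, let $x[t]$ be its restriction to $[0,t]$, $\|x\|_{*,t}=\sup_{s\le t}|x(s)|$ and $\Delta x(s)=x(s)-x(s-)$, with $x(0-)=x(0)$.
A measurable function of $s$, $y$ and some paths is \emph{predictable} if, for $s>0$, it depends on the paths only through their restrictions to $[0,s)$.

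We work on a filtered space $(\Omega,\cF,\{\cF_t\},\PP)$.
The initial values are $\cF_0$-measurable, the $N_i$ and $N_{ij}$ are PRM with respect to $\{\cF_t\}$, and all of these are mutually independent.
A compensated PRM is written $\Nt$, and $W_{ij}=(\xi_{ij}(0),N_{ij})$ is the noise of the edge $ij$.
We write $\cL(Y)$ for the law of $Y$, $\lan f,\nu\ran=\int f\,d\nu$, and $o_\PP(1)$ for a sequence tending to $0$ in probability.
Spaces of measures carry the weak topology.
Constants $\kappa$ may change from line to line and never depend on $n$.

\section{Systems with a finite limiting edge speed}\label{sec:finite}

Here $\beta(n)\to\beta\in[0,\infty)$.
The following is \cite[Condition 2.1]{BW}.

\begin{Condition}\label{cond:basic}
\begin{enumerate}[(i)]
\item There are constants $c_y$ with $0\le\gamma(y,\cdot)\le c_y$, $0\le\Gt(y,\cdot)\le c_y$ and $C_\gamma:=\int|y|c_y\,\rho(dy)<\infty$.
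\item Each of the families $\{X_i(0)\}$ and $\{\xi_{ij}(0)\}$ is i.i.d.\ and integrable.
\end{enumerate}
\end{Condition}

Almost surely, only finitely many points of each PRM can cause a jump.
Hence \eqref{eq:system} is solved uniquely by going through these points in order.
In the same way, for any $x,x'\in\D$, the equation
\[
\xi(t)=\xi_{ij}(0)+\int_{\X_t}y\,\one_{[0,\beta\Gt(y,\xi(s-),x(s-),x'(s-))]}(z)\,N_{ij}(ds\,dy\,dz)
\]
has a unique solution $\xi=\Psi^\beta(x,x',W_{ij})$.
The map $\Psi^\beta$ is measurable and nonanticipating, and $\xi_{ij}^n=\Psi^{\beta(n)}(X_i^n,X_j^n,W_{ij})$.
The limiting system, for adapted c\`adl\`ag processes indexed by $i,j\in\N$, is
\begin{equation}\label{eq:limit}
\begin{aligned}
X_i(t)&=X_i(0)+\int_{\X_t}y\,\one_{[0,\Gamma(y,X_i(s-),\nu_i(s-))]}(z)\,N_i(ds\,dy\,dz),\\
\xi_{ij}&=\Psi^\beta(X_i,X_j,W_{ij}),\qquad
\nu_i(t)=\lim_{n\to\infty}\frac1n\sum_{j=1}^n\delta_{(X_j(t),\xi_{ij}(t))}\quad\text{a.s., for each }t.
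\end{aligned}
\end{equation}

\begin{Theorem}\label{thm:wp}
Under Condition \ref{cond:basic}, the system \eqref{eq:limit} has a pathwise unique solution.
Each $X_i$ is the same measurable function of $(X_i(0),N_i)$, so the $X_i$ are i.i.d.
Given $X_i[t]$, the pairs $(X_j[t],\xi_{ij}[t])$, $j\ne i$, are i.i.d.
For $j\neq i$ we have $\nu_i(t)=\cL((X_j(t),\xi_{ij}(t))\mid X_i[t])$, and this is the same measurable function of $X_i[t]$ for all $i$.
\end{Theorem}

On path space, let
\[
\mu^n=\frac1n\sum_{j=1}^n\delta_{X_j^n},\quad
\nu_i^n=\frac1n\sum_{j=1}^n\delta_{(X_j^n,\xi_{ij}^n)},\quad
\mu=\cL(X_1),\quad
\nu_i=\cL((X_j,\xi_{ij})\mid X_i)\ \ (j\ne i).
\]
Time marginals are written $\mu^n(t)$, $\mu(t)$, and so on.

\begin{Theorem}\label{thm:LLN}
Under Condition \ref{cond:basic} the following hold.
\begin{enumerate}[(a)]
\item There is $\kappa=\kappa(T,\beta)$ such that, for all $i,j\in[n]$,
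\[
\E\|X_i^n-X_i\|_{*,T}+\E\|\xi_{ij}^n-\xi_{ij}\|_{*,T}\le\frac{\kappa}{\sqrt n}+\kappa|\beta(n)-\beta|.
\]
\item (POC) For each $k$, $\cL(X_1^n,\dots,X_k^n)\to\mu^{\otimes k}$ in total variation.
\item (LLN) For each $i$ and $t$, we have $\nu_i^n\to\nu_i$, $\nu_i^n(t)\to\nu_i(t)$, $\mu^n\to\mu$ and $\mu^n(t)\to\mu(t)$ in probability.
\end{enumerate}
\end{Theorem}

\section{Systems with a diverging edge speed}\label{sec:fast}

Now let $\beta(n)\to\infty$.
Let $P_t^{u,v}(w,\cdot)$ be the transition function of an edge of speed one whose endpoints are frozen at $u,v\in\Z$.
This chain jumps from $w$ to $w+y$ at rate $\Gt(y,w,u,v)\rho(\{y\})$.
The following is \cite[Condition 3.1]{BW}.

\begin{Condition}\label{cond:fast}
\begin{enumerate}[(i)]
\item Each $P^{u,v}$ has a unique invariant law $Q(u,v,\cdot)$, and there is $\widetilde\kappa\in L^1(\R_+)$ such that, for all $t,y,u,v,w$,
\[
\big|\lan\gamma(y,u,v,\cdot),P_t^{u,v}(w,\cdot)-Q(u,v,\cdot)\ran\big|\le\widetilde\kappa(t)\,c_y\,(1+|u|+|v|).
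\]
\item $\E|X_1(0)|^2<\infty$ and $\int|y|^2c_y\,\rho(dy)<\infty$.
\end{enumerate}
\end{Condition}

We add a superscript $\beta$ to the objects in \eqref{eq:limit} when the speed matters.
The averaged system is
\begin{equation}\label{eq:averaged}
\begin{aligned}
X_i^\infty(t)&=X_i(0)+\int_{\X_t}y\,\one_{[0,\Gamma(y,X_i^\infty(s-),\nu_i^\infty(s-))]}(z)\,N_i(ds\,dy\,dz),\\
\nu_i^\infty(t)(dv\,dw)&=\mu^\infty(t)(dv)\,Q(X_i^\infty(t),v,dw),\qquad\mu^\infty=\cL(X_i^\infty).
\end{aligned}
\end{equation}

\begin{Theorem}\label{thm:fast}
Under Conditions \ref{cond:basic} and \ref{cond:fast} the following hold.
\begin{enumerate}[(a)]
\item The system \eqref{eq:averaged} has a pathwise unique solution.
\item There is $\kappa=\kappa(T)$ such that, for all $\beta>0$ and $i\in[n]$,
\[
\E\|X_i^\beta-X_i^\infty\|_{*,T}\le\frac\kappa\beta,\qquad
\E\|X_i^n-X_i^\infty\|_{*,T}\le\frac\kappa{\sqrt n}+\frac\kappa{\beta(n)}.
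\]
\item (POC and LLN) $\cL(X_1^n,\dots,X_k^n)\to(\mu^\infty)^{\otimes k}$ in total variation, and $\mu^n\to\mu^\infty$, $\mu^n(t)\to\mu^\infty(t)$ in probability.
\item Suppose also that $\|P_t^{u,v}(w,\cdot)-Q(u,v,\cdot)\|_{TV}\le C(t)(1+|u|+|v|)$, where $C(t)\to0$ as $t\to\infty$.
Then, for $t\in(0,T]$, both $\nu_i^n(t)$ (as $n\to\infty$) and $\nu_i^\beta(t)$ (as $\beta\to\infty$) converge to $\nu_i^\infty(t)$ in probability.
Likewise $\nu_i^n(t)\,dt$ and $\nu_i^\beta(t)\,dt$ converge to $\nu_i^\infty(t)\,dt$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The expectations in (b) never exceed $C_\gamma T$.
So (b) implies the bounds of \cite[Theorems 3.1, 3.2]{BW}, in which the square root of the speed appears.
\end{Remark}

\section{Fluctuations of the empirical measures}\label{sec:CLT}

As in \cite[Section 4]{BW}, we take $\beta(n)=\beta\in[0,\infty)$ and add the following assumption.

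\begin{Condition}\label{cond:CLT}
For some $\eps\in(0,1]$ we have $\eps\le\gamma\le1/\eps$.
\end{Condition}

\subsection{The integral operators}
For $x,x',\xi\in\D$, define the predictable functions
\begin{equation}\label{eq:kernel}
\begin{gathered}
\gamma_s(y,x,x',\xi)=\gamma(y,x(s-),x'(s-),\xi(s-)),\\
k_s(y,x,x')=\E\,\gamma_s\big(y,x,x',\Psi^\beta(x,x',W_{12})\big),\qquad
\lambda_s(y,x)=\lan k_s(y,x,\cdot),\mu\ran.
\end{gathered}
\end{equation}
Thus $k$ is the interaction with the edge integrated out, and $\lambda$ will be the jump rate of a limiting node.
Let
\[
h(N_2,X_2;x')=\int_{\X_T}\one_{[0,\lambda_s(y,X_2)]}(z)\,
\frac{k_s(y,X_2,x')-\lambda_s(y,X_2)}{\lambda_s(y,X_2)}\,\Nt_2(ds\,dy\,dz).
\]
For $x\in\D$, let $V^x=(N_2,X_2,\Psi^\beta(x,X_2,W_{12}))$.
Its law is the conditional law of $(N_2,X_2,\xi_{12})$ given $X_1=x$.
Put $\cH_x=L^2(\cL(V^x))$, and regard $L^2(\mu)$ as the subspace of functions of the second coordinate.
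Define $A_x\colon\cH_x\to L^2(\mu)\subset\cH_x$ by
\[
A_xg(x')=\E\big[g(V^x)\,h(N_2,X_2;x')\big].
\]
This is the operator of \cite[Section 4.2]{BW}.
Its restriction to $L^2(\mu)$ does not depend on $x$ and is denoted by $A$.
Lemma \ref{lem:resolvent} shows that $I-A_x$ and $I-A$ are invertible.

\subsection{Central limit theorems}
Let $\mathcal A$ be the set of measurable $\varphi\colon\D^2\to\R$ which, as functions of the last two coordinates, belong to $\cH_x$ for $\mu$-a.e.\ $x$.
For $\varphi\in\mathcal A$, set
\[
m_\varphi(x)=\E\,\varphi\big(X_2,\Psi^\beta(x,X_2,W_{12})\big),\qquad
\Phi_x=\varphi-m_\varphi(x),\qquad
F^\varphi_x=(I-A_x)^{-1}\Phi_x,
\]
and $\sigma_x^\varphi=\|F_x^\varphi\|_{\cH_x}$.
Since $F_x^\varphi=\Phi_x+A_xF_x^\varphi$, it too is a function of the last two coordinates.
The fluctuation seen from node $1$ is
\[
\eta^n(\varphi)=\sqrt n\Big(\frac1n\sum_{j=1}^n\varphi(X_j^n,\xi_{1j}^n)-m_\varphi(X_1^n)\Big).
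\]

\begin{Theorem}\label{thm:CLT-nu}
Under Conditions \ref{cond:basic} and \ref{cond:CLT}, every $\varphi\in\mathcal A$ satisfies
\begin{equation}\label{eq:expansion}
\eta^n(\varphi)=\frac1{\sqrt n}\sum_{j=2}^nF^\varphi_{X_1}(X_j,\xi_{1j})+o_\PP(1).
\end{equation}
Consequently $\cL(\eta^n(\varphi))$ converges weakly to the Gaussian mixture $\int_\D\mathcal N\big(0,(\sigma_x^\varphi)^2\big)\,\mu(dx)$.
\end{Theorem}

\begin{Theorem}\label{thm:CLT-mu}
Under the same conditions, the field $\{\sqrt n\lan\varphi,\mu^n-\mu\ran:\varphi\in L^2(\mu)\}$ converges in finite dimensional distributions to the centered Gaussian field with covariance
\[
(\varphi,\psi)\mapsto\big\lan(I-A)^{-1}(\varphi-\lan\varphi,\mu\ran),\,(I-A)^{-1}(\psi-\lan\psi,\mu\ran)\big\ran_{L^2(\mu)}.
\]
\end{Theorem}

\begin{Remark}
The two weak limits are \cite[Theorems 4.1, 4.2]{BW}, and \eqref{eq:expansion} strengthens them.
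In \cite{BW} the operator $A$ acts by the same formula on $L^2(\cL(N_2,X_2,\xi_{12}))$.
Its range lies in $L^2(\mu)$, so the covariance is the same.
Since $\PP(X_1^n\ne X_1)\to0$, Theorem \ref{thm:CLT-nu} also holds for $\sqrt n\lan\varphi,\nu_1^n-\nu_1\ran$.
\end{Remark}

\section{Proofs of the laws of large numbers and the averaging principle}\label{sec:pf-LLN}

We say that $Y$ is \emph{driven by} a PRM $N$ at the predictable rate $\ell$ if
\[
Y(t)=Y(0)+\int_{\X_t}y\,\one_{[0,\ell(s,y)]}(z)\,N(ds\,dy\,dz).
\]
Let $d_t(Y,Y')=\E\|Y-Y'\|_{*,t}$.
If $Y$ and $Y'$ start at the same point and are driven by the same $N$ at rates $\ell$ and $\ell'$, then
\begin{equation}\label{eq:basic}
\PP(Y[t]\ne Y'[t])\le d_t(Y,Y')\le\E\int_{\Y_t}|y|\,|\ell-\ell'|\,ds\,\rho(dy).
\end{equation}
The first inequality holds for any two integer-valued processes.

\subsection{Estimates that are uniform in the speed}
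For $\beta<\infty$, write $k^\beta$ for the kernel $k$ of \eqref{eq:kernel}, whose definition involves only $\Psi^\beta$.
When $Q$ exists, let
\[
k_s^\infty(y,x,x')=\big\lan\gamma(y,x(s-),x'(s-),\cdot),\,Q(x(s-),x'(s-),\cdot)\big\ran.
\]
All these kernels are predictable, with values in $[0,c_y]$.
Fix $i$.
For an adapted $Y$ with paths in $\D$, let $\cT^\beta Y$ start at $X_i(0)$ and be driven by $N_i$ at rate $\lan k_s^\beta(y,Y,\cdot),\cL(Y)\ran$.

\begin{Lemma}\label{lem:picard}
For $\beta\in[0,\infty]$, the map $\cT^\beta$ has a unique fixed point $X_i^\beta$.
It is the same measurable function of $(X_i(0),N_i)$ for all $i$.
For $\beta,\beta'\in[0,\infty]$,
\begin{equation}\label{eq:stability}
d_T(X_i^{\beta'},X_i^\beta)\le e^{2C_\gamma T}\,\E\int_{\Y_T}|y|\,\big|k_s^{\beta'}-k_s^\beta\big|(y,X_1^\beta,X_2^\beta)\,ds\,\rho(dy).
\end{equation}
\end{Lemma}

\begin{proof}
The rates of $\cT^\beta Y$ and $\cT^\beta Y'$ differ by at most $c_y\big(\one_{\{Y[s]\ne Y'[s]\}}+\PP(Y[s]\ne Y'[s])\big)$.
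By \eqref{eq:basic},
\[
d_t(\cT^\beta Y,\cT^\beta Y')\le2C_\gamma\int_0^td_s(Y,Y')\,ds,
\]
and the left side is at most $C_\gamma T$.
So the Picard iterates started from the constant path $X_i(0)$ converge to the unique fixed point.
Each iterate is a function of $(X_i(0),N_i)$ that does not depend on $i$.
Finally,
\[
d_t(X_i^{\beta'},X_i^\beta)\le d_t(\cT^{\beta'}X_i^{\beta'},\cT^{\beta'}X_i^\beta)+d_T(\cT^{\beta'}X_i^\beta,\cT^\beta X_i^\beta),
\]
and \eqref{eq:stability} follows from \eqref{eq:basic} and Gronwall's lemma.
\end{proof}

For $\beta<\infty$, put $X_i=X_i^\beta$, $\mu=\cL(X_1)$ and $\xi_{ij}=\Psi^\beta(X_i,X_j,W_{ij})$.
We check below that these solve \eqref{eq:limit}.
We shall compare three rates, each a function of $(s,y)$:
\[
\lambda_i^n=\frac1n\sum_{j=1}^n\gamma_s(y,X_i^n,X_j^n,\xi_{ij}^n),\qquad
\bar\lambda_i^n=\frac1n\sum_{j=1}^n\gamma_s(y,X_i,X_j,\xi_{ij}),\qquad
\lambda_i=\lambda_s(y,X_i).
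\]
The processes $X_i^n$ and $X_i$ are driven by $N_i$ at rates $\lambda_i^n$ and $\lambda_i$.
Given $X_i$, the terms of $\bar\lambda_i^n$ with $j\ne i$ are i.i.d., with values in $[0,c_y]$ and mean $\lambda_i$.
Hence
\begin{equation}\label{eq:sampling}
\E|\bar\lambda_i^n-\lambda_i|\le2c_y/\sqrt n.
\end{equation}

\begin{Lemma}\label{lem:coupling}
Fix $n$ and take $\beta=\beta(n)$. Then, for $i\in[n]$,
\[
\PP(X_i^n\ne X_i)\le d_T(X_i^n,X_i)\le\E\int_{\Y_T}|y|\,|\lambda_i^n-\lambda_i|\,ds\,\rho(dy)\le\frac{e^{2C_\gamma T}}{\sqrt n}.
\]
\end{Lemma}

\begin{proof}
Let $r_t=\max_{i\in[n]}\E\int_{\Y_t}|y||\lambda_i^n-\lambda_i|\,ds\,\rho(dy)$.
Both systems use the same map $\Psi^\beta$.
So the $j$th terms of $\lambda_i^n$ and $\bar\lambda_i^n$ agree unless $X_i^n[s]\ne X_i[s]$ or $X_j^n[s]\ne X_j[s]$.
By \eqref{eq:basic}, $\E|\lambda_i^n-\bar\lambda_i^n|\le2c_yr_s$.
With \eqref{eq:sampling} this gives $r_t\le2C_\gamma\int_0^t(r_s+n^{-1/2})\,ds$, and Gronwall's lemma applies.
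\end{proof}

\subsection{Proofs of Theorems \ref{thm:wp} and \ref{thm:LLN}}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Take $X_i$ and $\xi_{ij}$ as above.
Let $\nu_i(t)$ be the law of the pair $(X_2(t),\Psi^\beta(x,X_2,W_{12})(t))$, evaluated at $x=X_i$.
It is c\`adl\`ag in $t$, depends only on $X_i[t]$, and satisfies $\Gamma(y,X_i(s-),\nu_i(s-))=\lambda_i$.
The pairs $(X_j,W_{ij})$, $j\ne i$, are i.i.d.\ and independent of $X_i$.
This gives the conditional statements.
The strong law, applied given $X_i$, shows that $\nu_i(t)$ is the limit required in \eqref{eq:limit}.

Let $(X_i',\xi_{ij}',\nu_i')$ be another solution, and put $r_t=\sup_jd_t(X_j',X_j)\le C_\gamma T$.
For fixed $s$, the difference $\Gamma(y,X_i'(s),\nu_i'(s))-\Gamma(y,X_i(s),\nu_i(s))$ is an a.s.\ limit of averages over $j$.
The $j$th term vanishes unless $X_i'[s]\ne X_i[s]$ or $X_j'[s]\ne X_j[s]$, so the difference has $L^1$ norm at most $2c_yr_s$.
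Passing to left limits does not affect $ds$-integrals.
Thus \eqref{eq:basic} gives $r_t\le2C_\gamma\int_0^tr_s\,ds$, and $r_T=0$.
The nodes determine the edges and the $\nu_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LLN}]
(a) Let $Y,Y'$ be adapted with paths in $\D^2$, and put $\xi=\Psi^\beta(Y,W_{ij})$ and $\xi'=\Psi^{\beta(n)}(Y',W_{ij})$.
The rates of these edges differ by at most
\[
c_y\big(|\beta(n)-\beta|+\beta\one_{\{Y\ne Y'\}}+\beta\one_{\{\xi[s]\ne\xi'[s]\}}\big).
\]
By \eqref{eq:basic} and Gronwall's lemma,
\begin{equation}\label{eq:edge}
d_T(\xi,\xi')\le\kappa\big(|\beta(n)-\beta|+\PP(Y\ne Y')\big).
\end{equation}
Taking $Y=Y'$ deterministic gives $|k^{\beta(n)}-k^\beta|\le\kappa c_y|\beta(n)-\beta|$.
The bound for the nodes now follows from Lemma \ref{lem:coupling} and \eqref{eq:stability}.
The bound for the edges follows from \eqref{eq:edge} with $Y=(X_i,X_j)$ and $Y'=(X_i^n,X_j^n)$.

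(b), (c) By (a), $\max_{i,j\in[n]}\PP\big((X_j^n,\xi_{ij}^n)\ne(X_j,\xi_{ij})\big)\to0$.
This gives (b).
It also shows that $\lan f,\nu_i^n\ran-\frac1n\sum_{j\le n}f(X_j,\xi_{ij})\to0$ in $L^1$ for every bounded measurable $f$ on $\D^2$.
The last average tends to $\lan f,\nu_i\ran$ by the conditional strong law.
Each limit in (c) follows by letting $f$ run through a countable convergence determining class.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fast}}
Part (a) is Lemma \ref{lem:picard} with $\beta=\infty$.

For (b), let $Z(x)=|x(0)|+\sum_s|\Delta x(s)|$.
It bounds both $\|x\|_{*,T}$ and the number of jumps of $x$.
Fix $x,x'\in\D$.
Their jumps cut $[0,T]$ into at most $1+Z(x)+Z(x')$ intervals.
On such an interval $(\tau,\tau')$, the edge $\Psi^\beta(x,x',W_{12})$ is a chain with frozen endpoints, run at speed $\beta$.
The Markov property at the deterministic time $\tau$ and Condition \ref{cond:fast}(i) give
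\[
|k_s^\beta-k_s^\infty|(y,x,x')\le c_y\,\widetilde\kappa(\beta(s-\tau))\,(1+Z(x)+Z(x')),\qquad\tau<s<\tau'.
\]
Integrating and summing over the intervals,
\[
\int_0^T|k_s^\beta-k_s^\infty|(y,x,x')\,ds\le\frac{c_y\|\widetilde\kappa\|_{L^1}}{\beta}\,(1+Z(x)+Z(x'))^2.
\]
Now $Z(X_i^\infty)\le|X_i(0)|+\int_{\X_T}|y|\one_{[0,c_y]}(z)\,dN_i$, which is square integrable by Condition \ref{cond:fast}(ii).
So \eqref{eq:stability} gives the first bound in (b), and Lemma \ref{lem:coupling} then gives the second.
Part (c) follows from (b) as in the proof of Theorem \ref{thm:LLN}.

For (d), fix $t>0$ and a bounded $f$ on $\Z^2$. Put
\[
f^\beta(x,x')=\E f\big(x'(t),\Psi^\beta(x,x',W_{12})(t)\big),\qquad
R^\beta=\lan f^\beta(X_i^\infty,\cdot),\mu^\infty\ran.
\]
If neither path jumps at $t$, the same Markov property shows that
\[
f^\beta(x,x')\to\lan f(x'(t),\cdot),Q(x(t),x'(t),\cdot)\ran\qquad\text{as }\beta\to\infty.
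\]
A jump at $t$ has $\mu^\infty$-probability zero, so $R^\beta\to\lan f,\nu_i^\infty(t)\ran$ in $L^1$.
By (b), $\lan f,\nu_i^\beta(t)\ran=\lan f^\beta(X_i^\beta,\cdot),\mu^\beta\ran$ differs from $R^\beta$ by $o(1)$ in $L^1$.
Also by (b), replacing every $X_j^n$ by $X_j^\infty$ in
\[
\lan f,\nu_i^n(t)\ran=\frac1n\sum_{j=1}^nf\big(X_j^n(t),\Psi^{\beta(n)}(X_i^n,X_j^n,W_{ij})(t)\big)
\]
costs $o(1)$ in $L^1$.
As in \eqref{eq:sampling}, the new average is within $O(n^{-1/2})$ of $R^{\beta(n)}$ in $L^1$.
This proves the two limits at time $t$.
Letting $f$ depend on $t$ and integrating gives the last assertion, by bounded convergence. \qed

\section{Proofs of the central limit theorems}\label{sec:pf-CLT}

In this section $\beta(n)=\beta$, $\Psi=\Psi^\beta$, and Conditions \ref{cond:basic} and \ref{cond:CLT} hold.
The rates $\lambda_i^n$, $\bar\lambda_i^n$ and $\lambda_i$ therefore lie in $[\eps,1/\eps]$.

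\subsection{Two classical facts on point processes}
Besides the It\^o isometry, we use the following textbook results, stated in the form that we need.

\smallskip\noindent
\emph{Girsanov's theorem} (\cite[Chapter VIII]{Br}, \cite[Section III.3]{JS}).
Let $\ell_i,\ell_i'$, $i\in[n]$, be predictable rates in $[\eps,1/\eps]$.
Let $J_i$ be the point process of those $(s,y)$ for which $N_i$ has a point $(s,y,z)$ with $z\le\ell_i(s,y)$.
Then
\begin{equation}\label{eq:L}
L_t=\exp\sum_{i=1}^n\Big(\int_{\Y_t}\log\frac{\ell_i'}{\ell_i}\,dJ_i-\int_{\Y_t}(\ell_i'-\ell_i)\,ds\,\rho(dy)\Big)
\end{equation}
is a martingale.
Under $L_T\,d\PP$, the compensator of $J_i$ is $\ell_i'\,ds\,\rho(dy)$.
The compensators of the $N_{ij}$ and the measure on $\cF_0$ are unchanged.

\smallskip\noindent
\emph{Martingale representation} (\cite{Jacod}, \cite[Theorem III.4.37]{JS}).
In the filtration generated by an initial value and a nonexplosive marked point process, every martingale is its initial value plus an integral against the compensated point process.
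Applied to the jumps of $X_1$, this says that every $g\in L^2(\mu)$ can be written, for $\mu$-a.e.\ $x$, as
\begin{equation}\label{eq:rep}
g(x)=g_0(x(0))+\sum_{s\le T}b_s(\Delta x(s),x)-\int_{\Y_T}b_s(y,x)\lambda_s(y,x)\,ds\,\rho(dy).
\end{equation}
Here $g_0(X_1(0))=\E[g(X_1)\mid X_1(0)]$, and $b$ is predictable with $b_s(0,\cdot)=0$ and
\[
\E\int_{\Y_T}b_s(y,X_1)^2\lambda_s(y,X_1)\,ds\,\rho(dy)<\infty.
\]

Let $L_0^2(\mu)$ be the space of centered functions in $L^2(\mu)$.
Call $g\in L_0^2(\mu)$ \emph{elementary} if it is given by \eqref{eq:rep}, for all $x\in\D$, with $b$ bounded.
Truncating $b$ and using the isometry shows that elementary functions are dense in $L_0^2(\mu)$.

\subsection{An entropy bound}
Events that are unlikely for the limiting system are unlikely for \eqref{eq:system}, uniformly in $n$.

\begin{Lemma}\label{lem:transfer}
There is $\kappa$ such that, for all $n$, all measurable $B$ and all $\delta\in(0,1)$,
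\[
\PP\big((X_i,\xi_{ij})_{i,j\in[n]}\in B\big)\le\delta
\quad\Longrightarrow\quad
\PP\big((X_i^n,\xi_{ij}^n)_{i,j\in[n]}\in B\big)\le\frac{\kappa}{\log(1/\delta)}.
\]
\end{Lemma}

\begin{proof}
Take $\ell_i=\lambda_i$ and $\ell_i'=\bar\lambda_i^n$ in \eqref{eq:L}, and let $d\Q=L_T\,d\PP$.
Under $\Q$, the family $(X_i,\xi_{ij})_{i,j\in[n]}$ has the initial law and the jump rates of \eqref{eq:system}.
That system is a countable Markov chain with bounded total rate, so the two have the same law.
Let $H_t=\E_\Q\log L_t$.
For bounded $\cF_t$-measurable $U$, Jensen's inequality applied to $e^U/L_t$ gives
\begin{equation}\label{eq:DV}
\E_\Q U\le H_t+\log\E e^U.
\end{equation}
Given $X_i$, the variable $n(\bar\lambda_i^n-\lambda_i)$ is a sum of $n$ terms bounded by $1/\eps$, and those with $j\ne i$ are independent and centered.
By Hoeffding's inequality there is $a=a(\eps)>0$ such that $\E\exp\big(an(\bar\lambda_i^n-\lambda_i)^2\big)\le2$ for all $n,i,s,y$.
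We use $\log u\le u-1$ and then \eqref{eq:DV} with $U=an(\bar\lambda_i^n-\lambda_i)^2$ to get
\begin{align*}
H_t&=\sum_{i=1}^n\E_\Q\int_{\Y_t}\Big(\bar\lambda_i^n\log\frac{\bar\lambda_i^n}{\lambda_i}-\bar\lambda_i^n+\lambda_i\Big)ds\,\rho(dy)\\
&\le\frac1\eps\sum_{i=1}^n\int_{\Y_t}\E_\Q(\bar\lambda_i^n-\lambda_i)^2\,ds\,\rho(dy)
\le\frac{\rho(\Z)}{a\eps}\int_0^t(H_s+\log2)\,ds.
\end{align*}
The first line shows that $H$ is bounded for each $n$, so Gronwall's lemma gives $H_T\le\kappa$.
Now apply \eqref{eq:DV} with $U=\log(1/\delta)\,\one_B\big((X_i,\xi_{ij})_{i,j\in[n]}\big)$, for which $\E e^U\le2$.
\end{proof}

In particular, null sets for the limiting system are null for \eqref{eq:system}.
Functions defined almost everywhere may therefore be evaluated along either system.

\subsection{The resolvent}

\begin{Lemma}\label{lem:resolvent}
Each $A_x$ maps $\cH_x$ into $L_0^2(\mu)$, with $\sup_{x'}|A_xg(x')|\le\kappa\|g\|_{\cH_x}$ uniformly in $x$.
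Moreover $\sum_m\|A^m\|<\infty$.
Hence $I-A$ is invertible, and $(I-A_x)^{-1}=I+\sum_{m\ge0}A^mA_x$ exists and is bounded uniformly in $x$.
\end{Lemma}

\begin{proof}
The integrand defining $h$ is bounded, vanishes for $z>1/\eps$, and has $\mu$-mean zero in $x'$.
So $\sup_{x'}\E h(N_2,X_2;x')^2<\infty$ and $\int h(N_2,X_2;x')\,\mu(dx')=0$.
This gives the first assertion.

For $f\in L^2(\mu)$, let $q_t(f)=\E\big[\E[f(X_2)\mid X_2[t]]^2\big]$.
By Fubini's theorem, the adjoint of $A$ satisfies $A^*f(X_2)=\E[M_T\mid X_2]$, where
\[
M_t=\int_{\X_t}\one_{[0,\lambda_s(y,X_2)]}(z)\frac{p_s(y,X_2)}{\lambda_s(y,X_2)}\,d\Nt_2,\qquad
p_s(y,x)=\big\lan(k_s(y,x,\cdot)-\lambda_s(y,x))f,\mu\big\ran.
\]
As $k_s(y,x,x')$ depends on $x'$ only through $x'[s]$, we have $p_s^2\le\eps^{-2}q_s(f)$.
As $M$ is a martingale,
\[
q_t(A^*f)=\E\big[\E[M_t\mid X_2[t]]^2\big]\le\E M_t^2\le\kappa\int_0^tq_s(f)\,ds.
\]
Iterating gives $\|A^m\|^2=\|(A^*)^m\|^2\le(\kappa T)^m/m!$.
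The inverses are the Neumann series, since $A_x^{m+1}=A^mA_x$.
\end{proof}

\subsection{Linearization}
The next lemma is the heart of the proof.

\begin{Lemma}\label{lem:nodes}
The expansion \eqref{eq:idea} holds for every elementary $g$.
\end{Lemma}

\begin{proof}
With $b$ as in \eqref{eq:rep}, define
\begin{gather*}
M_i^n=\int_{\X_T}b_s(y,X_i^n)\one_{[0,\lambda_i^n]}(z)\,d\Nt_i,\qquad
M_i=\int_{\X_T}b_s(y,X_i)\one_{[0,\lambda_i]}(z)\,d\Nt_i,\\
G(x,x',\xi)=\int_{\Y_T}b_s(y,x)\big(\gamma_s(y,x,x',\xi)-\lambda_s(y,x)\big)\,ds\,\rho(dy).
\end{gather*}
Evaluating \eqref{eq:rep} at $X_i$ and at $X_i^n$ gives
\[
g(X_i)=g_0(X_i(0))+M_i,\qquad
g(X_i^n)=g_0(X_i(0))+M_i^n+\frac1n\sum_{j=1}^nG(X_i^n,X_j^n,\xi_{ij}^n).
\]
Let $K(x,x',\xi)=G(x,x',\xi)-Ag(x')$, a bounded function.
Subtracting and summing over $i$, we obtain the exact identity
\begin{equation}\label{eq:identity}
\frac1{\sqrt n}\sum_{i=1}^n\big[(g-Ag)(X_i^n)-g(X_i)\big]
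=\frac1{\sqrt n}\sum_{i=1}^n(M_i^n-M_i)+\frac1{n^{3/2}}\sum_{i,j=1}^nK(X_i^n,X_j^n,\xi_{ij}^n).
\end{equation}

The variables $M_i^n-M_i$ are integrals against independent compensated PRM, so they are orthogonal.
Since $b$ is bounded and vanishes at $y=0$, the isometry and Lemma \ref{lem:coupling} give
\[
\E(M_i^n-M_i)^2\le\kappa\,\PP(X_i^n\ne X_i)+\kappa\,\E\int_{\Y_T}|y|\,|\lambda_i^n-\lambda_i|\,ds\,\rho(dy)\le\frac\kappa{\sqrt n}.
\]
So the first term on the right of \eqref{eq:identity} tends to $0$ in $L^2$.

For the second term, the isometry applied to $g(X_2)=g_0(X_2(0))+M_2$ and $h$ gives
\[
Ag(x')=\int_\D\int_{\Y_T}b_s(y,x)\big(k_s(y,x,x')-\lambda_s(y,x)\big)\,ds\,\rho(dy)\,\mu(dx).
\]
The inner integral equals $\E\,G(x,x',\Psi(x,x',W_{12}))$, and it has $\mu$-mean zero in $x'$.
Therefore $K_{ij}=K(X_i,X_j,\xi_{ij})$ satisfies
\[
\E[K_{ij}\mid X_i]=\E[K_{ij}\mid X_j]=0,\qquad i\ne j.
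\]
Let $i\ne j$, $i'\ne j'$ and $\{i,j\}\ne\{i',j'\}$.
The two pairs share at most one node.
Given the path of that node, if there is one, $K_{ij}$ and $K_{i'j'}$ are independent and centered, so $\E K_{ij}K_{i'j'}=0$.
Also $|\sum_iK_{ii}|\le\kappa n$.
Hence $\E\big(n^{-3/2}\sum_{i,j}K_{ij}\big)^2\le\kappa/n$.
By Chebyshev's inequality and Lemma \ref{lem:transfer}, the last term of \eqref{eq:identity} is $o_\PP(1)$.
\end{proof}

We turn to the edges. For a function $F$ on $\D^3$, put
\[
S^n(F)=\frac1{\sqrt n}\sum_{j=2}^nF(X_1^n,X_j^n,\xi_{1j}^n),\qquad
\bar S^n(F)=\frac1{\sqrt n}\sum_{j=2}^nF(X_1,X_j,\xi_{1j}),
\]
and let $\Pi F(x,x')=\E F(x,x',\Psi(x,x',W_{12}))$ be its average over the edge noise.

\begin{Lemma}\label{lem:edges}
If $F$ is bounded and $\Pi F\equiv0$, then $S^n(F)-\bar S^n(F)=o_\PP(1)$.
\end{Lemma}

\begin{proof}
Solve the equations in \eqref{eq:system} with $2\le i\le n$ and $j\in[n]$, prescribing $X_1$ as the path of node $1$.
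Call the resulting nodes $\widehat X_2,\dots,\widehat X_n$.
These equations do not involve $(W_{1j})_j$, so that family is independent of $\mathcal G=\sigma(X_1,\dots,X_n,\widehat X_2,\dots,\widehat X_n)$.
On $\{X_1^n=X_1\}$ we have $\widehat X_j=X_j^n$ for all $j\ge2$, because the equations are solved path by path.
On this event, whose probability tends to one, $S^n(F)-\bar S^n(F)$ equals
\[
\frac1{\sqrt n}\sum_{j=2}^n\Big[F\big(X_1,\widehat X_j,\Psi(X_1,\widehat X_j,W_{1j})\big)-F\big(X_1,X_j,\Psi(X_1,X_j,W_{1j})\big)\Big].
\]
Given $\mathcal G$, the summands are independent and centered, and the $j$th vanishes if $\widehat X_j=X_j$.
By Lemma \ref{lem:coupling}, the second moment of the last display is at most
\[
4\|F\|_\infty^2\max_j\PP(\widehat X_j\ne X_j)\le4\|F\|_\infty^2\max_j\big(\PP(X_1^n\ne X_1)+\PP(X_j^n\ne X_j)\big)\to0.\qedhere
\]
\end{proof}

\subsection{Completing the proofs of Theorems \ref{thm:CLT-nu} and \ref{thm:CLT-mu}}
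Let $\cK$ be the space of $F\in L^2(\cL(X_1,X_2,\xi_{12}))$ with $\E[F(X_1,X_2,\xi_{12})\mid X_1]=0$.
By Lemma \ref{lem:resolvent}, the formula $(\mathbf AF)(x,\cdot)=A_x[F(x,\cdot)]$ defines a bounded operator on $\cK$.
We claim that
\begin{equation}\label{eq:claim}
R^n(F):=S^n(F-\mathbf AF)-\bar S^n(F)=o_\PP(1)\qquad\text{for all }F\in\cK.
\end{equation}

Conditional independence gives $\E\,\bar S^n(F)^2\le\|F\|_\cK^2$.
By Chebyshev's inequality and Lemma \ref{lem:transfer}, both $\bar S^n(F)$ and $S^n(F)$ tend to $0$ in probability as $\|F\|_\cK\to0$, uniformly in $n$.
The same is then true of $R^n(F)$.
So the functions satisfying \eqref{eq:claim} form a closed linear subspace of $\cK$.
It contains the following two classes.
\begin{enumerate}[(i)]
\item Bounded $F$ with $\Pi F\equiv0$.
Here $\mathbf AF=0$, because $W_{12}$ is independent of $(N_2,X_2)$, and Lemma \ref{lem:edges} applies.
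\item Products $F(x,x',\xi)=a(x)g(x')$, with $a$ bounded and $g$ elementary.
Here $\mathbf AF=a(x)Ag(x')$.
On $\{X_1^n=X_1\}$, the variable $R^n(F)$ is $a(X_1)$ times the left side of \eqref{eq:identity}, plus $n^{-1/2}a(X_1)Ag(X_1)$.
So Lemma \ref{lem:nodes} applies.
\end{enumerate}
These classes span a dense subspace.
Indeed, $\Pi$ is conditional expectation given $(X_1,X_2)$, and $F=(F-\Pi F)+\Pi F$.
The first part is the limit of $F_m-\Pi F_m$, where $F_m$ are truncations of $F$, and these functions are of type (i).
The second part lies in $L^2(\mu)\otimes L_0^2(\mu)$, which is the closed span of (ii).
This proves \eqref{eq:claim}.

Now let $\varphi\in\mathcal A$.
By Lemma \ref{lem:resolvent}, the series $F_x^\varphi=\Phi_x+\sum_{m\geq 0}A^mA_x\Phi_x$ converges pointwise for $\mu$-a.e.\ $x$.
It gives a jointly measurable version of $F_x^\varphi$ that is centered in $\cH_x$.
For $r>0$, let $B_r=\{x:\|\Phi_x\|_{\cH_x}\le r\}$ and $F^r(x,\cdot)=\one_{B_r}(x)F_x^\varphi$.
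Then $F^r\in\cK$ and $(F^r-\mathbf AF^r)(x,\cdot)=\one_{B_r}(x)\Phi_x$.
On the event $\{X_1^n=X_1\in B_r\}$ we have $\xi_{11}^n=\xi_{11}$, and so
\[
\eta^n(\varphi)-\frac1{\sqrt n}\sum_{j=2}^nF_{X_1}^\varphi(X_j,\xi_{1j})=R^n(F^r)+\frac1{\sqrt n}\Phi_{X_1}(X_1,\xi_{11}).
\]
The right side is $o_\PP(1)$.
The probability of the event tends to $\mu(B_r)$, which tends to $1$ as $r\to\infty$.
This proves \eqref{eq:expansion}.

Given $X_1=x$, the summands in \eqref{eq:expansion} are i.i.d.\ and centered, with variance $(\sigma_x^\varphi)^2$.
The classical CLT and bounded convergence give
\[
\E\exp\big(\sqrt{-1}\,\theta\,\eta^n(\varphi)\big)\to\int_\D\exp\Big(-\tfrac12\theta^2(\sigma_x^\varphi)^2\Big)\mu(dx),\qquad\theta\in\R,
\]
which completes the proof of Theorem \ref{thm:CLT-nu}.

Finally, let $\varphi\in L^2(\mu)$, regarded as a function of the node path alone.
Then $\eta^n(\varphi)=\sqrt n\lan\varphi,\mu^n-\mu\ran$, and $F_x^\varphi=(I-A)^{-1}(\varphi-\lan\varphi,\mu\ran)\in L^2_0(\mu)$ does not depend on $x$.
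Theorem \ref{thm:CLT-mu} follows from \eqref{eq:expansion} and the multivariate CLT for the i.i.d.\ paths $X_j$. \qed

\end{document}
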